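\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Normal order of the excess in the divisibility $a_1!\cdots a_k!\mid n!$}
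\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_k(n)$ be the largest value of $a_1+\dots+a_k-n$ subject to $a_1!\cdots a_k!\mid n!$. Erd\H{o}s and Graham asked whether $g_k(n)\sim c_k\log n$ for almost all $n$, and on average. We prove both statements for $2\le k\le 7$, with $c_k=(k-1)/\log 2$. We encode the carries in each prime base by a product of matrices. The growth rates of these products for random digits define a constant $\gamma_k$. An entropy argument then handles all bases together and gives $g_k(n)\ge(\gamma_k-o(1))\log n$ for almost all $n$ and every $k$. For $k\le7$ this matches the known upper bound. For $k\ge8$ the question remains open, but the lower constant improves from $1.207(k-1)$ to at least $1.39(k-1)$.
\end{abstract}

\section{Introduction}

\subsection{Background}

The product $a_1!\cdots a_k!$ divides $n!$ whenever $a_1+\dots+a_k\le n$. This paper is about how far the sum can exceed $n$. For $k\ge2$ and $n\ge1$, set
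$$
g_k(n)=\max\{a_1+\dots+a_k-n\ :\ a_1!\cdots a_k!\mid n!\}.
$$
The bound $g_2(n)=O(\log n)$ goes back to Erd\H{o}s \cite{Er}. Erd\H{o}s and Graham \cite[p.~77]{EG} asked whether there is a constant $c_k$ such that $g_k(n)\sim c_k\log n$ for almost all $n$, and such that $\sum_{n\le x}g_k(n)\sim c_kx\log x$. This is Problem 400 in \cite{Bl}. To our knowledge the answer was not known for any $k$. The best bounds so far are those of Li \cite{Li}, recalled below.

By Legendre's formula, the task is to split an integer into $k$ parts whose addition creates many carries in every prime base. A single base can be treated with matrices. Emme and Hubert \cite{EH} write the law of $s_2(n+a)-s_2(n)$, where $s_2$ is the binary sum of digits, as a product of matrices read off the digits of $a$. A typical $a$ then gives a random product. We start from this idea. Related carry matrices appear in \cite{Holte}.

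Much less is known for several bases at once. See \cite{Sp,DS} for digit sums in bases 2 and 3, and \cite{EGRS,CMS,BC} for integers with small digits in several bases. Like the last three papers, we choose digits from the top down.

\subsection{Results}

Throughout, $k\ge2$ is fixed, $d=k-1$ and $\N=\{0,1,\dots\}$. The letter $p$ denotes a prime. ``Almost all'' refers to asymptotic density.

\begin{definition}
Let $s_p$ be the sum-of-digits function in base $p$. For $a=(a_1,\dots,a_k)\in\N^k$, put
$$
|a|=\sum_i a_i,\qquad s_p(a)=\sum_i s_p(a_i),\qquad \Delta_p(a)=s_p(a)-s_p(|a|).
$$
We call $a$ a \emph{composition} of $|a|$.
\end{definition}

The following bounds are Theorems 1.1 and 1.2 of \cite{Li}. As reported there, the lower bound was announced independently by SamKorsky on the forum of \cite{Bl}.

\begin{theorem}[Li]\label{t.li}
As $n\to\infty$, $g_k(n)\le(k-1)\log_2n+\log_2\log n+O_k(1)$. For every $c<3(k-1)/\log12$, almost all $n$ satisfy $g_k(n)\ge c\log n$.
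\end{theorem}

Here $3/\log 12=1.207\dots$ and $1/\log2=1.442\dots$. Our main result closes this gap for $k\le 7$.

\begin{theorem}\label{t.main}
Let $2\le k\le7$. For every $\eps>0$, almost all $n$ satisfy
$$
\left|g_k(n)-\frac{k-1}{\log2}\log n\right|\le\eps\log n.
$$
Moreover,
$$
\sum_{n\le x}g_k(n)\sim\frac{k-1}{\log2}\,x\log x .
$$
\end{theorem}

It comes from a lower bound valid for every $k$, which involves the following quantities.

\begin{definition}\label{d.gamma}
For $\beta\ge0$ and $c\ge0$, put
$$
F_p(m,\beta)=\sum_{|a|=m}e^{\beta\Delta_p(a)},\qquad
\Lambda_p(\beta)=\lim_{b\to\infty}\frac{1}{p^b\log p^b}\sum_{0\le m<p^b}\log F_p(m,\beta),
$$
$$
I_p(c)=\sup_{\beta\ge0}\big(d+\beta c-\Lambda_p(\beta)\big),\qquad
\gamma_k=\sup\Big\{c\ge 0\ :\ \sum_pI_p(c)<d\Big\}.
$$
\end{definition}

\begin{theorem}\label{t.lower}
Let $k\ge2$ and $c<\gamma_k$. Then $g_k(n)\ge c\log n$ for almost all $n$.
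\end{theorem}

\begin{proposition}\label{p.gamma}
We have $\gamma_k\ge(k-1)/\log2$ for $2\le k\le7$, and $\gamma_k\ge1.39\,(k-1)$ for every $k\ge2$.
\end{proposition}

Since $g_k(n)\ge0$, Theorem \ref{t.main} follows from these two statements and the upper bound in Theorem \ref{t.li}.

\begin{remark}
An integer $m$ has about $m^d$ compositions. Heuristically, for typical $m$, a proportion $m^{-I_p(c)}$ of them satisfy $\Delta_p(a)\ge c\log m$. So $\gamma_k$ is the value of $c_k$ predicted by independence of the bases.

We do not prove this prediction for $k\ge8$. There $\gamma_k<(k-1)/\log2$ (Remark \ref{r.eight}), so a better upper bound is needed. Such a bound would seem to require ruling out integers whose digit sums are nearly maximal in several bases, and we know no way to do that.
\end{remark}

\subsection{Outline of the paper}

Section \ref{s.matrices} deals with one base. We write $F_p$ as a product of matrices and extract from it laws for blocks of digits with many carries and large entropy.

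Section \ref{s.normal} contains the proofs of the results above. Subsection \ref{s.constant} proves Proposition \ref{p.gamma}. Subsection \ref{s.bases} states a theorem for finitely many bases and collects the tools.

Once the leading digits of a composition are chosen in one base, they leave a tail of digits in each other base. We call this tail the \emph{offset}. Subsections \ref{s.entropy} and \ref{s.block} show that a generic offset allows a good choice of the next block. The first of them is a projection theorem in the spirit of \cite{PS,HS}. Its proof uses entropy growth under repeated convolution, an idea from \cite{LMP,Ho}.

The actual offsets depend on our earlier choices and need not be generic. Subsection \ref{s.greedy} shows that most of them become generic if a small proportion of the blocks is chosen at random.

Subsection \ref{s.primes} treats the remaining primes and proves Theorem \ref{t.lower}.

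\section{Carries and products of matrices}\label{s.matrices}

Legendre's formula $v_p(n!)=(n-s_p(n))/(p-1)$ gives
\begin{equation}\label{e.legendre}
v_p(a_1!\cdots a_k!)\le v_p(n!)\iff s_p(a)-s_p(n)\ge|a|-n.
\end{equation}

Add $a_1,\dots,a_k$ in base $p$. Let $x_u\in\{0,\dots,p-1\}^k$ be the column of digits of rank $u$, let $m_u$ be the corresponding digit of $m=|a|$, and let $c_u$ be the incoming carry. Then
$$
c_0=0,\qquad c_u+|x_u|=m_u+pc_{u+1},\qquad 0\le c_u\le d .
$$
Summing over $u$ gives $\Delta_p(a)=(p-1)\sum_uc_u$.

\begin{remark}
This already yields the upper bound of Theorem \ref{t.li}, by the argument of \cite{Li}. If $a_1!\cdots a_k!\mid n!$ and $g=|a|-n\ge1$, then $|a|\le kn$ and $g\le\Delta_2(a)+s_2(g)\le d\log_2(kn)+\log_2(2g)$.
\end{remark}

\begin{proposition}\label{p.product}
For $0\le y<p$, let $A_y$ be the matrix with entries
$$
A_y(c,c')=e^{\beta(p-1)c'}\,\#\big\{x\in\{0,\dots,p-1\}^k:\ c+|x|=y+pc'\big\},\qquad 0\le c,c'\le d.
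$$
If $m<p^b$, then $F_p(m,\beta)$ is the $(0,0)$ entry of $A_{m_0}A_{m_1}\cdots A_{m_{b-1}}$.
\end{proposition}

\begin{proof}
Group the compositions of $m$ by their sequence of carries, which satisfies $c_0=c_b=0$.
\end{proof}

\begin{example}
For $p=k=2$,
$$
A_0=\begin{pmatrix}1&e^\beta\\0&2e^\beta\end{pmatrix},\qquad A_1=\begin{pmatrix}2&0\\1&e^\beta\end{pmatrix}.
$$
At $\beta=0$ these are twice the two stochastic matrices of \cite{EH}.
\end{example}

The entries are nonnegative, so $F_p(m+p^bm',\beta)\ge F_p(m,\beta)F_p(m',\beta)$ for $m<p^b$. Hence the limit $\Lambda_p(\beta)$ exists by superadditivity. Since $F_p(m,0)=\binom{m+d}{d}$, we have $\Lambda_p(0)=d$. Thus $I_p$ is nonnegative and nondecreasing.

We write $H$ for Shannon entropy, with natural logarithms unless stated otherwise.

\begin{definition}
Let $q\ge3$ be a power of $p$. A \emph{scheme} of modulus $q$ is a random vector $z\in\N^k$ such that $|z|$ is uniform on $\{0,\dots,q-1\}$ and the law of $z$ is invariant under permutations of the coordinates. Put
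$$
\rho(z)=\frac{\E\,\Delta_p(z)}{\log q},\qquad \dim z=\frac{H\big(z\,\big|\,|z|\big)}{\log q}.
$$
\end{definition}

\begin{lemma}\label{l.scheme}
If $I_p(c)<\infty$ and $\eps>0$, there is a scheme $z$, of modulus a power of $p$, with $\rho(z)>c-\eps$ and $d-\dim z<I_p(c)+\eps$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the closure of the set of pairs $(\rho(z),\dim z)$. It is compact. If $z,z'$ are independent schemes of moduli $q,q'$, then $z+qz'$ is a scheme of modulus $qq'$. Its pair is the average of the two pairs with weights $\log q$ and $\log q'$. So $\mathcal C$ is convex.

Draw $m<p^b$ uniformly, and then a composition $z$ of $m$ with probability $e^{\beta\Delta_p(z)}/F_p(m,\beta)$. This scheme satisfies $\beta\rho(z)+\dim z=\E\log F_p(m,\beta)/\log p^b$. Hence
$$
\max_{(x,y)\in\mathcal C}(\beta x+y)\ge\Lambda_p(\beta)\qquad\text{for all }\beta\ge0.
$$
Suppose that $\mathcal C$ misses the quadrant $\{x\ge c,\ y\ge d-I_p(c)\}$. Then there are $\beta,\beta'\ge0$ such that $\beta x+\beta'y<\beta c+\beta'(d-I_p(c))$ on $\mathcal C$. By compactness we may take $\beta'>0$, and then $\beta'=1$. This gives $I_p(c)<d+\beta c-\Lambda_p(\beta)$, a contradiction.
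\end{proof}

The next lemma bounds $I_p$ using a single column of digits.

\begin{lemma}\label{l.column}
Let $x$ be a random vector in $\{0,\dots,p-1\}^k$. Assume that $|x|$ is uniform modulo $p$ and that $\E|x|\ge\frac{p-1}2+c\log p$. Then
$$
I_p(c)\le k-\frac{H(x)}{\log p}.
$$
\end{lemma}

\begin{proof}
Let $a=\sum_{u<b}x_up^u$, where the $x_u$ are independent copies of $x$. Then $m=|a|\bmod p^b$ is uniform. Let $G(m)$ be the sum of $e^{\beta(s_p(a')-s_p(m))}$ over $a'\in\{0,\dots,p^b-1\}^k$ with $|a'|\equiv m \pmod{p^b}$. Jensen's inequality gives
$$
\E\log G(m)\ge H(a\mid m)+\beta\,\E\big(s_p(a)-s_p(m)\big)\ge b\big(H(x)-\log p+\beta c\log p\big).
$$
Each such $a'$ has $|a'|=m+p^bh$ with $0\le h\le d$. If $m'\ge d$, adding $p^b(m'-h)$ to its first coordinate gives a composition of $m+p^bm'$. This map is injective, and $s_p(m'-h)\ge s_p(m')-d$. Hence $F_p(m+p^bm',\beta)\ge e^{-\beta d}G(m)$. For $m'<d$ we use $F_p\ge1$. Average over $m'<p^{\lceil\sqrt b\rceil}$ and let $b\to\infty$. This gives $\Lambda_p(\beta)\ge H(x)/\log p-1+\beta c$ for every $\beta\ge0$.
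\end{proof}

Taking $x$ uniform, we obtain
\begin{equation}\label{e.zero}
I_p(c)=0\qquad\text{whenever}\qquad c\le d\,\frac{p-1}{2\log p}.
\end{equation}

\section{Normal order theorem}\label{s.normal}

\subsection{Computation of the constant}\label{s.constant}

\begin{proof}[Proof of Proposition \ref{p.gamma}]
For $c\le d/\log2$ and $p\ge7$, we have $I_p(c)=0$ by \eqref{e.zero}. So only the primes $2,3,5$ matter.

Let $\pi$ be a law on $\{0,\dots,p-1\}$ with mean at least $(c/d)\log p$. Apply Lemma \ref{l.column} to a vector with independent coordinates, $d$ of law $\pi$ and one uniform. This gives $I_p(c)\le d\,(1-H(\pi)/\log p)$. We use four laws.
$$
\begin{array}{c|l|l|c}
p&\pi&\text{mean}&1-H(\pi)/\log p\\ \hline
2&(0.0365,\ 0.9635)&0.9635>1.39\log2&<0.775\\
3&(0.107,\ 0.258,\ 0.635)&1.528>1.39\log3&<0.202\\
3&(0.08,\ 0.25,\ 0.67)&1.59>\log_23&<0.257\\
5&(0.14,\ 0.165,\ 0.195,\ 0.23,\ 0.27)&2.325>\log_25&<0.017
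\end{array}
$$
Rows 1, 2 and 4 give $\sum_pI_p(1.39\,d)\le0.994\,d$. Hence $\gamma_k\ge1.39\,d$.

Now let $c=d/\log2$. For $p=2$, let $x=(1,\dots,1)$ with probability $\frac12$, and otherwise let $x$ have exactly one zero, placed uniformly. Lemma \ref{l.column} gives $I_2(c)\le d-\frac12\log_2k$. It remains to check that
\begin{equation}\label{e.goal}
I_3(c)+I_5(c)<\tfrac12\log_2k\qquad(2\le k\le7).
\end{equation}
Rows 3 and 4 bound the left side by $0.274\,d$, which suffices for $k\le5$.

For $k=6,7$ we need a better column in base 3. Draw an integer $t$ with law $(w_t)$, and then $x$ uniformly among the vectors with $|x|=2k-t$. Their number $N_t$ is the coefficient of $X^t$ in $(1+X+X^2)^k$, and $H(x)=\sum_tw_t\log(N_t/w_t)$. Take
$$
\begin{array}{cr|cccccccccc}
&t&0&1&2&3&4&5&6&7&8&9\\ \hline
k=6&N_t&1&6&21&50&90&126&141\\
&15w_t&1&2&3&3&3&2&1\\ \hline
k=7&N_t&1&7&28&77&161&266&357&393&357&266\\
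&150w_t&5&16&27&32&28&21&12&6&2&1
\end{array}
$$
In both cases $t$ is uniform modulo 3.

For $k=6$ we have $\E|x|=9>1+5\log_23$ and $H(x)>5.36$. So $I_3(c)+I_5(c)<1.13+0.085$, while $\frac12\log_26>1.29$.

For $k=7$ we have $\E|x|=10.52>1+6\log_23$ and $H(x)>6.28$. So $I_3(c)+I_5(c)<1.29+0.102$, while $\frac12\log_27>1.40$. This proves \eqref{e.goal}.
\end{proof}

\begin{remark}\label{r.eight}
For $k\ge8$ we have $\gamma_k<c:=d/\log2$. (This is not used later.) Indeed, let $p=2$ and $\beta\to\infty$. The matrices $e^{-\beta d}A_0$ and $e^{-\beta d}A_1$ tend to matrices supported on their last column, with $(d,d)$ entries $k$ and $1$. Upper semicontinuity of the top Lyapunov exponent gives $I_2(c)\ge d-\frac12\log_2k$. For $p=3$, factor out $e^{-\beta s_3(m)}$ and apply Jensen's inequality to get
$$
\Lambda_3(\beta)\log3\le k\log(1+e^\beta+e^{2\beta})-\beta-\log3 .
$$
With $e^\beta=7/3$ this gives $I_3(c)\ge0.188\,k>\frac12\log_2k$. So $I_2+I_3>d$ at $c$, and also near $c$ by lower semicontinuity.
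\end{remark}

\subsection{Several bases at once}\label{s.bases}

Until the end of Subsection \ref{s.greedy}, we fix distinct primes $p_0,\dots,p_r$ with $r\ge1$, and schemes $z_j$ whose moduli $q_j$ are powers of $p_j$. We assume that
\begin{equation}\label{e.hyp}
\sum_{j=0}^r(d-\dim z_j)<d .
\end{equation}
Put $q=q_0$, $C=2r+1$ and
$$
\sigma_j=\frac{\E\,s_{p_j}(z_j)}{\log q_j}=\rho(z_j)+\frac{p_j-1}{2\log p_j}.
$$
Implied constants may depend on these data. Our aim is the following.

\begin{theorem}\label{t.bases}
Let $\eps>0$. As $T\to\infty$, uniformly in $T_0\in\N$, all but $o(q^T)$ integers $m<q^T$ have a composition $a$ such that
$$
s_{p_j}(q^{T_0}a+y)\ge(\sigma_j-\eps)\,T\log q
$$
for all $0\le j\le r$ and all $y\in\{0,\dots,q^{T_0}-1\}^k$.
\end{theorem}

In its proof, entropies are taken in base $q$. For a real random vector $\xi$, put $H_\ell(\xi)=H(\fl{q^\ell\xi})$, with integer parts taken coordinatewise. We often use that $H(Y)\le H(X)+O(1)$ when $X$ determines $Y$ up to $O(1)$ possibilities.

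Let $Y,U^1,\dots,U^J$ be independent finitely valued variables in an abelian group. The Kaimanovich--Vershik inequality \cite{KV} gives
\begin{equation}\label{e.kv}
H\Big(\sum_\nu U^\nu\Big)\le H\Big(Y+\sum_\nu U^\nu\Big)\le H(Y)+\sum_\nu\big(H(Y+U^\nu)-H(Y)\big).
\end{equation}
Indeed, $H(Y+U)-H(Y)$ is the mutual information of $U$ and $Y+U$, and it cannot increase when an independent variable is added to $Y$. By rounding, \eqref{e.kv} holds for $H_\ell$ up to $O_J(1)$.

If $X$ takes values in a finite set $\Gamma$, its \emph{deficit} is $\df(X)=\log_q\#\Gamma-H(X)\ge0$. Conditional deficits are defined in the same way. For a nonempty set $E\subset\Gamma$, conditioning on whether $X\in E$ gives
\begin{equation}\label{e.set}
\Prob(X\in E)\,\log_q\frac{\#\Gamma}{\#E}\le\df(X)+1 .
\end{equation}

The relative sizes of the powers of the $q_j$ are governed by a rotation. Let $\alpha_j=\log q/\log q_j$ and $\alpha=(\alpha_1,\dots,\alpha_r)$. Let $K$ be the closure of $\Z\alpha$ in $\T^r=(\R/\Z)^r$, with Haar probability $d\theta$. For $\theta\in K$, with coordinates taken in $[0,1)$, and $t\in\N$, put
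$$
\lambda_j(\theta)=q_j^{\theta_j},\qquad N_j(\theta,t)=-\fl{\theta_j-t\alpha_j},\qquad N_0(\theta,t)=t.
$$
Then
\begin{equation}\label{e.cocycle}
\lambda_j(\theta-t\alpha)=\lambda_j(\theta)\,q^{-t}q_j^{N_j(\theta,t)},\qquad \lambda_j(t\alpha)=q^tq_j^{-\fl{t\alpha_j}} .
\end{equation}
In particular $q_j^{N_j(\theta,t)}\asymp q^t$. For $S\in\Z^e$, let $\iota_\theta(S)\in[0,1)^{er}$ be the fractional part of $(\lambda_j(\theta)S)_{1\le j\le r}$.

Each $\alpha_j$ is irrational, so each $\theta_j$ is uniformly distributed under $d\theta$. A \emph{Jordan set} is a subset of $K$ whose boundary in $K$ has measure zero.

\begin{lemma}\label{l.dioph}
There are Jordan sets $K_\ell$, of measure tending to $1$, with the following property. If $\theta\in K_\ell$, $e\le k$ and $S$ is a random integer vector in $[0,Jq^{C\ell})^e$, then
$$
H_\ell(\iota_\theta(S))\ge H(S)-e(C-r)\ell-O_J(1).
$$
\end{lemma}

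\begin{proof}
We use Theorem A of Kleinbock and Margulis \cite{KM} in the following form. Let $f_1,\dots,f_r$ be real analytic on a connected open set, with $1,f_1,\dots,f_r$ linearly independent over $\R$. Then for almost every $\xi$, only finitely many $h\in\Z^r\setminus\{0\}$ satisfy $\operatorname{dist}(h\cdot f(\xi),\Z)\le\|h\|_\infty^{-r-1/2}$.

The Lie algebra $\mathfrak k$ of $K$ is a rational subspace of $\R^r$, and no coordinate vanishes identically on it. Near a point $\theta$ with nonzero coordinates, $\lambda_j(\theta+\xi)=\lambda_j(\theta)e^{\xi_j\log q_j}$ for $\xi\in\mathfrak k$. The linear forms $0,\xi_1\log q_1,\dots,\xi_r\log q_r$ are distinct on $\mathfrak k$. Otherwise, evaluation at a suitable rational vector would make some ratio $\log q_j/\log q_{j'}$ with $j\ne j'$ rational. So $1,\lambda_1,\dots,\lambda_r$ are locally linearly independent.

Let $K_\ell$ be the set of $\theta$ such that
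$$
\operatorname{dist}(h\cdot\lambda(\theta),\Z)>q^{-(r+1)\ell}\qquad\text{for all }h\in\Z^r\text{ with }0<\|h\|_\infty\le q^\ell .
$$
Level sets of nonconstant analytic functions are null. So $K_\ell$ is a Jordan set, and by the quoted theorem almost every $\theta$ lies in $K_\ell$ for all large $\ell$.

Let $\theta\in K_\ell$. Majorize the indicator of a cube of side $q^{-\ell}$ in $\T^r$ by a multiple of a product of Fej\'er kernels, and sum the geometric series. The number of integers $0\le w<Jq^{C\ell}$ with $w\lambda(\theta)$ in the cube is then
$$
O\big(q^{-r\ell}(Jq^{C\ell}+q^{r\ell}q^{(r+1)\ell})\big)=O_J\big(q^{(C-r)\ell}\big).
$$
Thus $\fl{q^\ell\iota_\theta(S)}$ determines $S$ up to $O_J(q^{e(C-r)\ell})$ possibilities.
\end{proof}

\subsection{Entropy of the offsets}\label{s.entropy}

We start from the digits that we would like to see, and study the offsets to which they correspond. Let $z_{j,u}$, for $0\le j\le r$ and $u\ge1$, be independent, with $z_{j,u}$ distributed as $z_j$. Put
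$$
\zeta_j=\sum_{u\ge1}z_{j,u}\,q_j^{-u}\in[0,1]^k,\qquad
V_\theta=\Big(\frac{\zeta_j}{\lambda_j(\theta)}-\zeta_0\Big)_{1\le j\le r},\qquad
\cM=\big(|z_{j,u}|\big)_{j,u},
$$
and
$$
h_\ell=\int_KH_\ell(V_\theta\mid\cM)\,d\theta .
$$
Given $\cM$, each of the $r$ components of $V_\theta$ has a known coordinate sum. Hence $h_\ell\le dr\ell+O(1)$.

\begin{proposition}\label{p.entropy}
We have $h_\ell/\ell\to dr$ as $\ell\to\infty$.
\end{proposition}

To \emph{cut at depth $t$} is to write $q_j^{N_j(\theta,t)}\zeta_j=Z_j+\zeta_j'$, where $Z_j\in\N^k$ is formed from the first $N_j(\theta,t)$ digits. Put $Z^{[t]}=(Z_0,\dots,Z_r)$ and $\theta'=\theta-t\alpha$. Primed variables are built from the remaining digits and are independent of $Z^{[t]}$. By \eqref{e.cocycle},
\begin{equation}\label{e.cut}
q^tV_\theta=U+V'_{\theta'},\qquad U=\Big(\frac{Z_j}{\lambda_j(\theta')}-Z_0\Big)_{1\le j\le r}.
\end{equation}
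Let $\tau=(\fl U,|Z_0|,\dots,|Z_r|)$. Since $V'_{\theta'}$ is bounded, the chain rule gives
\begin{equation}\label{e.chain}
h_{t+\ell}=h_t+\int_KH_\ell(U+V'_{\theta'}\mid\tau,\cM')\,d\theta+O(1).
\end{equation}
Conditioning on $U$ shows that the integral is at least $h_\ell-O(1)$. So $h_\ell/\ell$ converges to some $h\le dr$. We need two lemmas to identify $h$.

\begin{lemma}\label{l.variance}
Let $\psi(\theta)$ be the trace of $\E\Cov(\zeta_0\mid V_\theta,\cM)$. Then $\psi>0$ almost everywhere.
\end{lemma}

\begin{proof}
Conditioning further on $Z^{[1]}$ and using \eqref{e.cut} gives $\psi(\theta)\ge q^{-2}\psi(\theta-\alpha)$. The rotation by $\alpha$ is ergodic on $K$. So if the lemma fails, then $\psi=0$ almost everywhere. For almost every $\theta$, the pair $(V_\theta,\cM)$ then almost surely determines $\zeta_0$, hence every $\zeta_j$, hence all the digits.

Let $\eta>0$. By martingale convergence there is an integer $R$ with
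$$
\int_KH\big(Z^{[1]}\mid\fl{q^RV_\theta},\cM\big)\,d\theta<\eta .
$$
Cut at depth $t<\ell$. Given $Z^{[t]}$, the vector $\fl{q^\ell V_\theta}$ locates $V'_{\theta'}$ within $q^{t-\ell}$. So it predicts $\fl{q^RV'_{\theta'}}$ correctly, unless a coordinate of $V'_{\theta'}$ is within $q^{t-\ell}$ of $q^{-R}\Z$. These coordinates have no atoms, because those of $\zeta_0$ have none. The probability of error, integrated over $\theta$, therefore tends to $0$ as $\ell-t\to\infty$. By Fano's inequality,
$$
\int_KH\big(Z^{[t+1]}\mid Z^{[t]},\fl{q^\ell V_\theta},\cM\big)\,d\theta<2\eta
$$
when $\ell-t$ is large. The left side is always $O(1)$. Summing over $t<\ell$ gives
$$
h_\ell\ge\int_KH(Z^{[\ell]}\mid\cM)\,d\theta-2\eta\ell-O_\eta(1)=\Big(\sum_{j=0}^r\dim z_j-2\eta\Big)\ell-O_\eta(1).
$$
By \eqref{e.hyp}, $\sum_j\dim z_j>dr$. For small $\eta$ this contradicts $h\le dr$.
\end{proof}

For $x\in\R^k$, let $\bar x$ be the vector of its first $d$ coordinates. Take $J$ independent copies of the whole array $(z_{j,u})$, marked by a superscript $\nu$. Put $\Sigma=\sum_{\nu=1}^J\bar\zeta_0^\nu$, and let $\cF_\theta$ be generated by all the $V_\theta^\nu$ and $\cM^\nu$.

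\begin{lemma}\label{l.sums}
For every $\eta>0$ there is $J$ such that, for all $t\in\N$,
$$
\int_KH_t(\Sigma\mid\cF_\theta)\,d\theta\ge(d-\eta)t-O_J(1).
$$
\end{lemma}

\begin{proof}
Take $J=q^{2b}$ with $b$ large, and fix $\theta$ with $\psi(\theta)>0$. The matrix $\E\Cov(\zeta_0\mid V_\theta,\cM)$ commutes with all permutation matrices and annihilates $(1,\dots,1)$. So it is a positive multiple of the orthogonal projection onto the vectors with sum zero. Its upper left $d\times d$ block $Q$ is therefore positive definite.

Given $\cF_\theta$, the vectors $\bar\zeta_0^\nu\in[0,1]^d$ are independent. Their conditional covariance matrices $Q^\nu$ are i.i.d.\ with mean $Q$. Hence $\sum_\nu Q^\nu\ge JQ/2$ with probability tending to $1$ as $b\to\infty$.

Let $\varphi$ be the conditional characteristic function of $\Sigma$. By symmetrization and the inequality $\cos x\le1-x^2/3$ on $[-1,1]$,
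$$
|\varphi(\xi)|\le\exp\Big(-\frac13\sum_\nu\langle Q^\nu\xi,\xi\rangle\Big)\qquad\text{for }\|\xi\|_\infty\le1/d .
$$
Esseen's inequality \cite{Es} bounds the probability of any unit cube by $O(\int_{\|\xi\|_\infty\le1/d}|\varphi|)$. On the event above this is $O_\theta(J^{-d/2})=O_\theta(q^{-db})$. By Fatou's lemma,
\begin{equation}\label{e.unit}
\int_KH_0(\Sigma\mid\cF_\theta)\,d\theta\ge db-o(b).
\end{equation}

Now cut all copies at a depth $u\ge b$, and condition on $\cF_\theta$ and on all the $Z^{[u],\nu}$. Then $q^u\Sigma$ is a known integer vector plus $\Sigma'$. Also, the coordinates of $q^{u-b}\Sigma$ have conditional variance at most $1$, so $\fl{q^{u-b}\Sigma}$ has conditional entropy $O(1)$. Therefore
$$
H\big(\fl{q^u\Sigma}\mid\fl{q^{u-b}\Sigma},\cF_\theta\big)\ge H_0(\Sigma'\mid\cF'_{\theta-u\alpha})-O(1),
$$
with a constant independent of $b$. Integrate over $\theta$, apply \eqref{e.unit}, and sum over the positive multiples $u\le t$ of $b$. For large $b$ this gives the lemma.
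\end{proof}

\begin{proof}[Proof of Proposition \ref{p.entropy}]
Fix $\eta>0$ and take $J$ from Lemma \ref{l.sums}. Cut the $J$ copies at depth $t=C\ell$. Let $\tau^*=(\tau^1,\dots,\tau^J)$, and take $(V'_{\theta'},\cM')$ independent of these copies. By \eqref{e.chain}, for each $\nu$,
$$
\int_K\Big(H_\ell(U^\nu+V'_{\theta'}\mid\tau^\nu,\cM')-H_\ell(V'_{\theta'}\mid\cM')\Big)d\theta=h_{t+\ell}-h_t-h_\ell+O(1)=o(\ell).
$$
Applying \eqref{e.kv} conditionally on $(\tau^*,\cM')$, we get
\begin{equation}\label{e.up}
\int_KH_\ell\Big(\sum_\nu U^\nu\,\Big|\,\tau^*\Big)d\theta\le h\ell+o(\ell).
\end{equation}

Let $S=\sum_\nu Z_0^\nu$. By \eqref{e.cut}, $\lambda_j(\theta')\sum_\nu U^\nu_j\equiv-\lambda_j(\theta')S$ modulo $\Z^k$. So the integrand in \eqref{e.up} is at least $H_\ell(\iota_{\theta'}(\bar S)\mid\tau^*)-O(1)$.

Next, $\bar S=q^t\Sigma+O(J)$, and $\cF_\theta$ determines $\tau^*$ up to $O_J(1)$ possibilities. Hence
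$$
H(\bar S\mid\tau^*)\ge H_t(\Sigma\mid\cF_\theta)-O_J(1).
$$
Apply Lemma \ref{l.dioph} when $\theta'\in K_\ell$. The other values of $\theta$ cost $o(\ell)$. With Lemma \ref{l.sums}, the left side of \eqref{e.up} is at least $(d-\eta)C\ell-d(C-r)\ell-o(\ell)$. Thus $h\ge dr-C\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Generic case of one block}\label{s.block}

The offsets for a block of length $\ell$ form the group
$$
\Gamma(\theta,\ell)=\prod_{j=1}^r\big(\Z/q_j^{N_j(\theta,\ell)}\Z\big)^k,\qquad\log_q\#\Gamma(\theta,\ell)=kr\ell+O(1).
$$
The digits of a residue are those of its least nonnegative representative.

\begin{definition}
Let $X\in\Gamma(\theta,\ell)$ and $0\le m<q^\ell$. An \emph{$\eps$-solution} for $(\theta,X,m)$ is a composition $w$ of $m$ such that $s_{p_0}(w)\ge(\sigma_0-\eps)\ell\log q$ and
$$
s_{p_j}\big(X_j+\fl{\lambda_j(\theta-\ell\alpha)w}+u\big)\ge(\sigma_j-\eps)\ell\log q
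$$
for all $1\le j\le r$ and $u\in\{0,\dots,\ell\}^k$. The sum is taken modulo $q_j^{N_j(\theta,\ell)}$.
\end{definition}

\begin{proposition}\label{p.block}
For every $\eps>0$ there are $\delta>0$ and Jordan sets $K'_\ell$, of measure tending to $1$, with the following property. Let $\theta\in K'_\ell$. For all but $\eps q^\ell$ integers $m<q^\ell$, the proportion of $X\in\Gamma(\theta,\ell)$ with no $\eps$-solution is at most $q^{-\delta\ell}$.
\end{proposition}

\begin{proof}
Cut at depth $\ell$ and put
$$
X=\big(Z_j-\fl{\lambda_j(\theta')Z_0}\big)_{1\le j\le r}\in\Gamma=\Gamma(\theta,\ell).
$$
By \eqref{e.cut}, $X$ determines $\fl{q^\ell V_\theta}$ up to $O(1)$ possibilities. Together with $|Z_0|$, it also determines $|Z_1|,\dots,|Z_r|$ up to $O(1)$ possibilities. The sums $|Z_j|$ are independent and uniform. So
$$
H\big(X\,\big|\,|Z_0|\big)\ge r\ell+H_\ell(V_\theta\mid\cM)-O(1).
$$
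By Proposition \ref{p.entropy}, the deficit of $X$ given $|Z_0|=m$ is $o(\ell)$ on average over $(\theta,m)$.

Let $\eta>0$ be small. Each coordinate of $z_j$ equals $1$ with positive probability. By the law of large numbers, there is $R$ such that the following both hold with probability tending to $1$, uniformly in $\theta$:
\begin{itemize}
\item $s_{p_j}(Z_j)\ge(\sigma_j-\eps/2)\ell\log q$ for $0\le j\le r$;
\item in the base-$q_j$ expansion of each coordinate of each $Z_j$, all but $\eta\ell$ positions have a digit $1$ among the $R$ positions just below them.
\end{itemize}
Let $E=E(\theta,m)$ be the set of values taken by $X$ when these hold and $|Z_0|=m$. By Markov's inequality and \eqref{e.set}, $\#E\ge q^{-o(\ell)}\#\Gamma$ outside a set of pairs $(\theta,m)$ of measure $o(1)$.

View $\Gamma$ as a product of $N=O(\ell)$ sets of digits. In such a product, two sets at Hamming distance at least $s$ have densities whose product is at most $e^{-s^2/N}$ (the blowing-up lemma, see \cite{Ma}). So there is $\delta=\delta(\eta,R)>0$ such that, for the remaining pairs and large $\ell$, all but $q^{-\delta\ell}\#\Gamma$ elements $X^*\in\Gamma$ differ from some $X\in E$ in at most $\eta\ell/(R+1)$ digits.

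Take such an $X^*$, and take $Z_0,\dots,Z_r$ as above producing $X$. We claim that $w=Z_0$ is an $\eps$-solution for $(\theta,X^*,m)$. We have
$$
X_j^*+\fl{\lambda_j(\theta')w}+u=Z_j+(X_j^*-X_j)+u.
$$
Each coordinate of the right side has the form $Z+A-A'$, where $Z$ is a coordinate of $Z_j$ and $A,A'\in\N$ have $O(\eta\ell/(R+1)+\log\ell)$ nonzero digits in base $q_j$. The carries in this operation lie in $\{-1,0,1\}$. Since $q_j\ge3$, no carry leaves a position where $Z$ has the digit $1$ and $A,A'$ have the digit $0$. So a digit of $Z$ is unchanged if there is a $1$ among the $R$ digits below it and $A,A'$ vanish at these $R+1$ positions. For large $\ell$, only $O(\eta\ell)$ digits change. This proves the claim if $\eta$ is small in terms of $\eps$.

Let $K'_\ell$ be the set of $\theta$ with the stated property. Its measure tends to $1$ by Markov's inequality. The property depends only on the integers $N_j(\theta,\ell)$ and $\fl{\lambda_j(\theta-\ell\alpha)v}$ for $0\le v<q^\ell$. These are step functions of $\theta_j$, so $K'_\ell$ is a Jordan set.
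\end{proof}

\subsection{Making the offsets generic}\label{s.greedy}

Fix a small $\eps>0$ and take $\delta\le 1$ from Proposition \ref{p.block}. Choose integers $J$, then $M>C$, then $L$, such that
\begin{equation}\label{e.param}
kC(1-\eps)^J<\frac{\eps\delta}4,\qquad\frac{JCkr}M<\frac{\eps\delta}4,\qquad kr\Big(1-\frac1J\Big)^L<\frac{\eps\delta}4 .
\end{equation}
Put $B=M^L$. The block length $\ell$ is chosen last. In this subsection implied constants may depend on $J$ and $B$, but not on $\ell$.

A \emph{stage} starts from an integer $t_0\ge B\ell$ and an arbitrary vector $y_0\in q^{t_0}\N^k$. Put $t_i=t_0-i\ell$. The stage produces
$$
y_0+\sum_{i=1}^Bq^{t_i}W_i,
$$
where the blocks $W_i\in\N^k$ are chosen in turn as follows.

Let $\Gamma_i=\Gamma(t_{i-1}\alpha,\ell)$. For $y\in\N^k$, put
$$
D_i(y)=\Big(\big\lfloor y\,q_j^{-\fl{t_i\alpha_j}}\big\rfloor\Big)_{1\le j\le r}\in\Gamma_i .
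$$
Thus $D_i(y)$ records the base-$q_j$ digits of $y$ whose rank lies in $[\fl{t_i\alpha_j},\fl{t_{i-1}\alpha_j})$. It is almost additive:
\begin{equation}\label{e.additive}
D_i(y+y')-D_i(y)-D_i(y')\in\{0,1\}^{kr}.
\end{equation}
The offset of block $i$ is
$$
X_i=D_i(y_0)+\sum_{1\le h<i}D_i(q^{t_h}W_h).
$$
Using fresh randomness, draw $m_i$ uniformly in $\{0,\dots,q^\ell-1\}$, and independently declare the block \emph{free} with probability $\eps$.
\begin{itemize}
\item If it is free, let $W_i$ be a uniformly random composition of $m_i$.
\item If it is not free and $(t_{i-1}\alpha,X_i,m_i)$ has an $\eps$-solution, let $W_i$ be the lexicographically first one. We then say that the block \emph{succeeds}.
\item Otherwise let $W_i=(m_i,0,\dots,0)$.
\end{itemize}
A free block has entropy $\ell+\E\log_q\binom{m_i+d}d=k\ell-O(1)$.

Call the stage \emph{good} if $t_i\alpha\in K'_\ell\cap K_{M^v\ell}$ for all $0\le i<B$ and $0\le v<L$. This depends only on $t_0$.

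\begin{proposition}\label{p.stage}
If $\ell$ is large enough, then in every good stage, and for every $y_0$, the expected number of blocks that do not succeed is at most $3\eps B$.
\end{proposition}

The proof compares offsets over intervals of different lengths. For an interval $\cB\subset\{1,\dots,B\}$, put $D_\cB=(D_i)_{i\in\cB}$ and
$$
X_\cB=D_\cB(y_0)+\sum_{1\le h<\min\cB}D_\cB(q^{t_h}W_h)\in\prod_{i\in\cB}\Gamma_i .
$$

\begin{lemma}\label{l.contract}
Consider a good stage. Let $b=M^v$ with $0\le v<L$, and let $\cB$ be the union of $M$ consecutive intervals $\cB_1,\dots,\cB_M$ of length $b$. Then
$$
\sum_{u=1}^M\df(X_{\cB_u})\le\Big(1-\frac1J\Big)\df(X_\cB)+\Big(\frac{kC(1-\eps)^J}J+\frac{Ckr}M\Big)Mb\ell+O(1).
$$
\end{lemma}

\begin{proof}
Write $X_\cB=(Y_1,\dots,Y_M)$, where $Y_u$ collects the components indexed by $\cB_u$. The chain rule gives
\begin{equation}\label{e.defchain}
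\df(X_\cB)=\sum_{u=1}^M\df(Y_u\mid Y_1,\dots,Y_{u-1}).
\end{equation}
For $u\le C$ we use the trivial bound $\df(X_{\cB_u})\le krb\ell+O(1)$.

Now let $u>C$. Put $\cP=\cB_{u-C}\cup\dots\cup\cB_{u-1}$. Let $\tau$ consist of $Y_1,\dots,Y_{u-1}$ and of the $W_h$ with $h\in\cB$ and $h<\min\cP$.

The blocks $W_h$ with $h\in\cB_1\cup\dots\cup\cB_{u-1}$ are functions of $Y_1,\dots,Y_{u-1}$ and of randomness independent of $X_\cB$. This has two consequences. First, $\df(Y_u\mid\tau)$ equals the $u$-th term of \eqref{e.defchain}. Second, given $\tau$, the variable $Y_u$ is independent of
$$
G=\sum_{h\in\cP}D_{\cB_u}(q^{t_h}W_h).
$$
Moreover, $X_{\cB_u}-Y_u-G$ is a function of $\tau$.

Given $\tau$, run the blocks of $\cP$ independently $J$ times, obtaining $W_h^\nu$ and $G^\nu$. By \eqref{e.kv},
\begin{equation}\label{e.step}
\df(X_{\cB_u})\le\df(Y_u+G\mid\tau)\le\Big(1-\frac1J\Big)\df(Y_u\mid\tau)+\frac1J\df\Big(\sum_\nu G^\nu\,\Big|\,\tau\Big).
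\end{equation}

To bound the last term, put $t=t_{\max\cP}$ and
$$
S_h=\sum_\nu W_h^\nu,\qquad S=\sum_{h\in\cP}q^{t_h-t}S_h\in[0,Jq^{Cb\ell})^k .
$$
Condition on $\tau$ and on all blocks before $h$ in all runs. With probability $1-(1-\eps)^J$, block $h$ is free in some run. In that case $S_h$ has entropy at least $k\ell-O(1)$. Also $S$ determines $(S_h)_{h\in\cP}$ up to $J^{kCb}$ possibilities. By the chain rule,
$$
H(S\mid\tau)\ge\big(1-(1-\eps)^J\big)kCb\ell-O(1).
$$
By \eqref{e.additive}, $\sum_\nu G^\nu$ determines $D_{\cB_u}(q^tS)$ up to $O(1)$ possibilities. By \eqref{e.cocycle}, the latter gives $\iota_{t\alpha}(S)$ within $O(q^{-b\ell})$. Since $t\alpha\in K_{b\ell}$, Lemma \ref{l.dioph} yields
$$
\df\Big(\sum_\nu G^\nu\,\Big|\,\tau\Big)\le kC(1-\eps)^Jb\ell+O(1).
$$
Insert this in \eqref{e.step}, sum over $u$, and use \eqref{e.defchain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.stage}]
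Split $\{1,\dots,B\}$ into consecutive intervals $\cB$ of length $M^v$, and let $\phi_v$ be the sum of the $\df(X_\cB)$ divided by $B\ell$. Then $\phi_L\le kr+O(1/\ell)$, and Lemma \ref{l.contract} gives
$$
\phi_v\le\Big(1-\frac1J\Big)\phi_{v+1}+\frac{kC(1-\eps)^J}J+\frac{Ckr}M+O(1/\ell).
$$
Iterating and using \eqref{e.param}, we get $\phi_0\le\frac34\eps\delta+O(1/\ell)$.

Block $i$ is free with probability $\eps$. The integer $m_i$ is exceptional in Proposition \ref{p.block} with probability at most $\eps$. It is independent of $X_i$. So for any other value of $m_i$, \eqref{e.set} bounds the probability that there is no $\eps$-solution by $(\df(X_i)+1)/(\delta\ell)$. The average of this bound over $i$ is $(\phi_0+1/\ell)/\delta$, which is at most $\eps$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.bases}]
A stage is good unless $t_0\alpha$ lies in a Jordan set whose measure tends to $0$ as $\ell\to\infty$. Let $\kappa$ be the number of connected components of $K$. Fix $\ell\ge B+1+\max_jq_j$ so large that this measure is below $\eps/\kappa$ and Proposition \ref{p.stage} applies.

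Run $\fl{T/(B\ell)}$ consecutive stages. The first has $t_0=T+T_0$ and $y_0=0$, and each later one starts from the output of the previous one. Fill the remaining base-$q$ digits of rank at least $T_0$ uniformly at random in the first coordinate, and with zeros in the others. The result is $q^{T_0}a$, where $|a|$ is uniform on $\{0,\dots,q^T-1\}$.

The closure of $B\ell\Z\alpha$ has index at most $\kappa$ in $K$. By equidistribution in its cosets, at most a proportion $\eps$ of the stages are not good when $T$ is large, uniformly in $T_0$. Proposition \ref{p.stage} holds conditionally on the earlier stages. So by Azuma's inequality, with probability tending to $1$, at least a proportion $1-5\eps$ of all blocks succeed.

Let $y\in\{0,\dots,q^{T_0}-1\}^k$ and $a^*=q^{T_0}a+y$. Consider a successful block $i$ of some stage. The later contributions to $a^*$, including $y$, add up to a vector in $[0,q^{t_i})^k$. So the base-$q$ digits of $a^*$ with rank in $[t_i,t_{i-1})$ are those of $W_i$. By \eqref{e.cocycle} and \eqref{e.additive},
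$$
D_i(a^*)_j=(X_i)_j+\fl{\lambda_j(t_i\alpha)W_i}+u_j\qquad\text{with }u_j\in\{0,\dots,\ell\}^k .
$$
Hence this block contributes at least $(\sigma_j-\eps)\ell\log q$ to $s_{p_j}(a^*)$, for every $0\le j\le r$. Different blocks use disjoint digits. Therefore, for all but $o(q^T)$ values of $|a|$, some outcome satisfies
$$
s_{p_j}(q^{T_0}a+y)\ge(1-5\eps)(\sigma_j-\eps)(T-B\ell)\log q
$$
for all $j$ and $y$. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Treating all the primes}\label{s.primes}

Large primes need few carries, and randomizing the lowest digits supplies them. Arguments of this kind also appear in \cite{Li,So}.

\begin{proof}[Proof of Theorem \ref{t.lower}]
We may assume $c>0$. Choose $c'>c$ with $\sum_pI_p(c')<d$, and $\eta>0$ with $(1-2\eta)c'>c$. Choose $P\ge3$ such that
\begin{equation}\label{e.P}
\frac c{p-1}\le\frac\eta{40\log p}\qquad\text{for all }p>P .
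\end{equation}
For $p\le P$, put $c(p)=\max\big(c',\frac{p-1}{2\log p}\big)$. By \eqref{e.zero}, $I_p(c(p))\le I_p(c')$. Let $\eps>0$ be small. Lemma \ref{l.scheme} gives, for the primes $p\le P$, schemes with $\rho>c(p)-\eps$ that satisfy \eqref{e.hyp}. Let $q$ be the first modulus.

Let $x$ be large. Put
$$
g=\lceil c\log x\rceil,\qquad T_0=\fl{\eta\log_qx},\qquad Y=\fl{x^{\eta/2}},
$$
and let $T$ be minimal with $q^{T+T_0}>2x$. For $n\le x$, write $m=n+g=q^{T_0}m'+m''$ with $0\le m''<q^{T_0}$. All but $o(x)$ integers $n\le x$ have the following three properties:
\begin{itemize}
\item $m'$ has a composition $a$ as in Theorem \ref{t.bases};
\item $m''\ge Y$;
\item $s_p(n)\le\big(\frac{p-1}{2\log p}+\eps\big)\log x$ for all $p\le P$.
\end{itemize}
Fix one such $a$ for each of these $n$. Draw $n$ uniformly among them, draw $y$ uniformly in $\{0,\dots,Y-1\}$ independently, and set
$$
a^*=q^{T_0}a+(y,\,m''-y,\,0,\dots,0).
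$$
Then $|a^*|=n+g$. It suffices to show that $a_1^*!\cdots a_k^*!$ divides $n!$ with probability $1-o(1)$.

\medskip\noindent\textit{Primes $p\le P$.} Since $T\log q\ge(1-\eta)\log x$, we have for every $y$
$$
\frac{s_p(a^*)-s_p(n)}{\log x}\ge(1-\eta)c(p)-\eta\,\frac{p-1}{2\log p}-3\eps\ge(1-2\eta)c'-3\eps .
$$
For small $\eps$ this exceeds $c$. So the inequalities in \eqref{e.legendre} hold for large $x$.

\medskip
For $p>P$ it is enough to prove
\begin{equation}\label{e.need}
v_p\binom m{a_1^*}\ge v_p\big((n+1)\cdots(n+g)\big),
\end{equation}
because $\binom m{a_1^*}$ divides $m!/(a_1^*!\cdots a_k^*!)$. By Kummer's theorem, the left side counts the $u\ge1$ with $(a_1^*\bmod p^u)>(m\bmod p^u)$. Let $e_p=\max_{1\le i\le g}v_p(n+i)$, attained at $i_0$. For $i\ne i_0$ we have $v_p(n+i)\le v_p(i-i_0)$. So the right side is at most $e_p+v_p((g-1)!)$.

\medskip\noindent\textit{Primes $P<p\le g^4$.} Put $L_p=\fl{\frac\eta4\log_px}$, so that $L_p\gg\log x/\log\log x$. For large $x$, the pair $(m,a_1^*)$ modulo $p^{L_p}$ has density at most $2$ with respect to the uniform law. Under the uniform law, a digit of $a_1^*$ exceeds the corresponding digit of $m$ with probability at least $1/3$, independently for each position. Every such position contributes $1$ to the left side of \eqref{e.need}. By Hoeffding's inequality, that side is at least $L_p/4$ except with probability $2e^{-L_p/72}$.

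On the other side, $\Prob(e_p>L_p/8)=O(gp^{-L_p/8})$. By \eqref{e.P}, $v_p((g-1)!)\le g/(p-1)\le L_p/8$ for large $x$. Summed over $p\le g^4$, the probabilities that \eqref{e.need} fails are $o(1)$.

\medskip\noindent\textit{Primes $p>g^4$.} Fix $n$. Only the $O(g^2)$ primes dividing $(n+1)\cdots(n+g)$ matter, and for them the right side of \eqref{e.need} is $e_p$. For $u\le e_p$ we have $(m\bmod p^u)<g$. So \eqref{e.need} holds as soon as $(a_1^*\bmod p)\ge g$. This fails with probability at most $g/p+g/Y$. The total is $O(1/g+g^3/Y)=o(1)$.

\medskip
Hence $g_k(n)\ge g\ge c\log n$ for all but $o(x)$ integers $n\le x$.
\end{proof}

Together with Proposition \ref{p.gamma} and the upper bound in Theorem \ref{t.li}, this proves Theorem \ref{t.main}.

\end{document}
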